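\documentclass[twoside,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\0}{\bar 0}
\newcommand{\1}{\bar 1}
\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\z}{\mathfrak{z}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\unit}{\mathbf{1}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\Spc}{\operatorname{Spc}}
\newcommand{\Spch}{\operatorname{Spc}^{\mathrm h}}
\newcommand{\stab}{\operatorname{stab}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\DS}{\operatorname{DS}}

\newtheorem{theorem}{Theorem}[subsection]
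\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{conj}[theorem]{Conjecture}
\newtheorem{defn}[theorem]{Definition}
\numberwithin{equation}{subsection}

\begin{document}

\title[Spectra for Lie superalgebra representations]{An elementary computation of the Balmer and homological spectra for Lie superalgebra representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\g$ be a classical Lie superalgebra over $\C$. Hamil and Nakano determined the thick tensor ideals, the Balmer spectrum and the homological spectrum of $\stab(\F_{(\g,\g_{\0})})$ when $\g$ has a suitable splitting subalgebra and supports can be realized. Their argument passes through a classification of localizing subcategories.

We give a short proof of their theorem that never uses the stable category of infinite-dimensional modules. The Balmer spectrum comes from a nilpotence theorem, proved by applying the Nullstellensatz to the minors of one matrix. The Nerves of Steel property comes from one identity for the action of the symmetric group on tensor powers. The second argument applies to every Schur-finite rigid tensor triangulated category in characteristic zero. It gives an elementary proof of a recent theorem of Hyslop, with no need for an enhancement.
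\end{abstract}

\maketitle

\section{Introduction}

\subsection{} Since the work of Hopkins \cite{Hop87}, Neeman \cite{Nee92} and Thomason \cite{Tho97}, nilpotence theorems have been a standard route to the classification of thick tensor ideals. Balmer \cite{Bal05} encoded such classifications in the spectrum $\Spc(\bK)$ of a tensor triangulated category (TTC). He later introduced the homological spectrum $\Spch(\bK)$, whose points detect nilpotence of morphisms, together with a comparison map $\phi$ between the two spectra \cite{Bal20a}. A remark of his became known as the Nerves of Steel Conjecture.

\begin{conj}
For every essentially small rigid TTC $\bK$, the map $\phi:\Spch(\bK)\to\Spc(\bK)$ is bijective.
\end{conj}

Counterexamples have been found by Barthel, Hyslop and Ramzi \cite{BHR26} and by Coulembier \cite{Cou26}. Bijectivity is therefore a property to be checked for each class of categories.

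\subsection{} Let $\g$ be a classical Lie superalgebra and $\bK=\stab(\F_{(\g,\g_{\0})})$. Boe, Kujawa and Nakano \cite{BKN4} computed $\Spc(\bK)$ for $\mathfrak{gl}(m|n)$. The main theorem of Hamil and Nakano \cite[Theorem 7.2.1]{HN24} treats every $\g$ with a splitting subalgebra $\z$ such that $\z_{\0}$ is a central torus of $\z$, provided that each closed subset of $\mathbb P(\z_{\1})$ stable under $N=N_{G_{\0}}(\z_{\1})$ is the support of a module. It (a) classifies the thick tensor ideals of $\bK$, (b) identifies $\Spc(\bK)$ with $N\text{-}\Proj(S^\bullet(\z_{\1}^*))$, and (c) shows that $\phi$ is bijective.

In \cite{HN24}, parts (a) and (b) are deduced from the classification theorems of \cite[Section 3]{BKN4}, which use localization functors and supports of infinite-dimensional modules. Part (c) uses stratification of the big stable category of $\z$, pure-injective objects, homotopy colimits, and residue fields over a transcendental extension of $\C$.

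Hyslop \cite{Hys26} has since proved that $\phi$ is bijective for all Schur-finite rational rigid symmetric monoidal stable $\infty$-categories, and has observed that this gives (c) with no assumption on subalgebras. His proof rests on the description of homological primes by Nullstellensatzian commutative algebras in \cite{BHR26}, and on techniques from Deligne's work \cite{Del02}. It also produces tensor triangular fields, which we do not.

\subsection{} Our purpose is to prove the full theorem of Hamil and Nakano (Theorem~\ref{T:main} below) by elementary means. There are two independent arguments.

For (a) and (b), we show that the Duflo--Serganova functors attached to the elements of $\z_{\1}$ detect nilpotence. The hypothesis on a morphism says that a certain matrix of linear forms has full rank away from a hyperplane. The Nullstellensatz then writes down the required factorization through a projective module. The passage from nilpotence to thick ideals is that of Hopkins, Neeman and Thomason.

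For (c), let $d(M)$ be the least $n$ for which $\C\fS_n$ acts unfaithfully on $M^{\otimes n}$ at a given homological prime. This number depends only on the underlying Balmer prime. Now take a morphism $\unit\to M$ with cone $Q$. If it becomes a monomorphism, then $d(Q)<d(M)$, and if it becomes zero, then $d(M)\le d(Q)$. Distinct homological primes are separated by such a morphism, so they cannot lie over the same Balmer prime. The idea that Schur-finiteness implies (c) is Hyslop's.

The results we quote are foundational: basic facts on $\F_{(\g,\g_{\0})}$, induction and relative cohomology, the topology of $N\text{-}\Proj$, the formal properties of the Freyd envelope, and the surjectivity of $\phi$. Nothing from \cite{HN24}, \cite{Hys26} or \cite[Section 3]{BKN4} is used. The stratification theorem of \cite{HN24} is not needed and is not reproved.

\subsection{} Section~\ref{S:prelim} fixes notation and isolates our one use of the splitting hypothesis. Section~\ref{S:supports} recalls supports, and Section~\ref{S:nilpotence} proves the nilpotence theorem. Section~\ref{S:homspec}, which can be read on its own, treats the homological spectrum. The main theorem is assembled in Section~\ref{S:main}, and Section~\ref{S:applications} records examples.

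\section{Preliminaries}\label{S:prelim}

\subsection{Classical Lie Superalgebras} Let $\g=\g_{\0}\oplus\g_{\1}$ be a classical Lie superalgebra over $\C$. Thus $\g=\operatorname{Lie}G$ for an algebraic supergroup $G$ whose even part $G_{\0}$ is connected and reductive. Write $\F=\F_{(\g,\g_{\0})}$ for the category of finite-dimensional $\g$-supermodules that are semisimple over $\g_{\0}$, with even homomorphisms. It is a Frobenius category \cite{BKN3}, and $\bK=\stab(\F)$ is an essentially small rigid TTC with unit $\C$. The thick tensor ideal generated by $M$ is denoted $\langle M\rangle$.

Fix a maximal torus of $G_{\0}$. For $M\in\F$, the weight spaces whose weights are characters of this torus span a $G$-module $M^\circ$. The remaining weight spaces span a complementary $\g$-submodule. Some authors require $M=M^\circ$ in the definition of $\F$, and our proofs apply to either convention.

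\subsection{Splitting Subalgebras} The following notion is due to Serganova and Sherman \cite{SS22}.

\begin{defn}
Let $Z\le G$ be a subgroup with classical Lie superalgebra $\z$. Then $\z$ is a \emph{splitting subalgebra} if $\C$ is a direct summand of $\ind_Z^G\C$.
\end{defn}

We need only the usual transfer argument (cf. \cite[Section 2]{SS22}).

\begin{lemma}\label{L:transfer}
Let $\z$ be a splitting subalgebra, and let $\iota:\C\to I$ and $f:\C\to L$ be morphisms in $\F$. If $f=\psi\iota$ for a $\z$-homomorphism $\psi$, then $f=\psi'\iota$ for a $\g$-homomorphism $\psi'$.
\end{lemma}

\begin{proof}
The images of $\iota$ and $f$ lie in $I^\circ$ and $L^\circ$, so we may assume that $I$ and $L$ are $G$-modules. After averaging over the component group of $Z_{\0}$, we may assume that $\psi$ is a $Z$-homomorphism. By Frobenius reciprocity and the tensor identity, $\psi$ corresponds to a $G$-homomorphism $\Psi:I\to L\otimes\ind_Z^G\C$ with $\Psi\iota(1)=f(1)\otimes1$. The invariants in $\ind_Z^G\C$ are the constants, so there is a $G$-homomorphism $\pi:\ind_Z^G\C\to\C$ with $\pi(1)=1$. Take $\psi'=(1\otimes\pi)\Psi$.
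\end{proof}

In Sections~\ref{S:supports} and~\ref{S:nilpotence}, $\z$ is a splitting subalgebra such that $\z_{\0}$ is a torus and $[\z_{\0},\z_{\1}]=0$. Every $M\in\F$ is then the direct sum of its $\z_{\0}$-weight spaces, and these are $\z$-submodules. The zero weight space $M^{\z_{\0}}$ is a module over the exterior algebra $\Lambda=\Lambda^\bullet(\z_{\1})$. Put $N=N_{G_{\0}}(\z_{\1})$.

\section{Supports}\label{S:supports}

The material in this section is standard (see \cite{DS05,GHSS22} and \cite{BKN1,BKN4}). We include the short proofs.

\subsection{Duflo--Serganova Functors}\label{SS:DS} Let $0\ne x\in\z_{\1}$ and $M\in\F$. The element $x^2=\frac12[x,x]\in\z_{\0}$ acts semisimply on $M$, and $\DS_x(M)$ is defined as the homology of $x$ on the kernel of $x^2$. On an eigenspace of $x^2$ with eigenvalue $c\ne0$, the operator $h=x/2c$ satisfies $xh+hx=1$. Working on each $\z_{\0}$-weight space, we get
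\begin{equation}\label{E:homotopy}
\DS_x(M)=0\iff xh+hx=1\ \text{ for some odd } h\in\End_{\z_{\0}}(M).
\end{equation}

The functor $\DS_x$ has three further properties.
\begin{itemize}
\item[(1)] \emph{It is a symmetric monoidal functor to super vector spaces.} The kernel of $x^2$ on $M\otimes M'$ is the sum of the tensor products of the eigenspaces for $c$ and $-c$. The terms with $c\ne0$ are contracted by $h\otimes1$, and the K\"unneth formula applies to the term with $c=0$.
\item[(2)] \emph{It sends short exact sequences to periodic long exact sequences}, because taking the kernel of $x^2$ is exact.
\item[(3)] \emph{It kills projectives.} A projective $P$ is a summand of $U(\g)\otimes_{U(\g_{\0})}P$. The PBW filtration of this module has associated graded module $\Lambda^\bullet(\g_{\1})\otimes P$, on which $x$ acts by exterior multiplication. This complex is exact, and so is its summand of $[x,x]$-invariants.
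\end{itemize}
In particular, $\DS_x$ is a symmetric monoidal functor on $\bK$.

\subsection{Cohomological and Rank Varieties} Let $R=\operatorname{H}^\bullet(\z,\z_{\0};\C)=S^\bullet(\z_{\1}^*)$. The support $V(M)=V_{(\z,\z_{\0})}(M)$ is the closed subset of $\Proj R$ defined by the annihilator of $\Ext^\bullet_{(\z,\z_{\0})}(M,M)$. We identify a closed subset of $\Proj R$ with its set of closed points in $\mathbb P(\z_{\1})$.

\begin{prop}\label{P:rank}
For $M\in\F$, one has $V(M)=\{[x]\in\mathbb P(\z_{\1}):\DS_x(M)\ne0\}$.
\end{prop}

\begin{proof}
The relative cochain complex computing these $\Ext$ groups consists of the polynomial maps $\alpha:\z_{\1}\to\End_{\z_{\0}}(M)$. Up to nonzero scalars depending on degree and parity, its differential is $(\partial\alpha)(y)=[y,\alpha(y)]$. A homogeneous $\zeta\in R$ annihilates the $\Ext$ algebra if and only if $\zeta\cdot1_M$ is a coboundary.

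If $\zeta\cdot1_M=\partial\alpha$ and $\zeta(x)\ne0$, then evaluation at $x$ gives $\DS_x(M)=0$ by \eqref{E:homotopy}. Conversely, let $h$ be as in \eqref{E:homotopy} and put $u(y)=yh+hy$. This operator commutes with $\z_{\0}$ and with $y$, since $h$ commutes with $y^2$. The same holds for its adjugate, which is a polynomial in $u(y)$. Hence $\partial(\operatorname{adj}(u)h)=\det(u)\cdot1_M$, and $\det u(x)=1$.
\end{proof}

By Section~\ref{SS:DS}, $V$ is a support datum on $\bK$. That is, $V(0)=\varnothing$, $V(\C)=\Proj R$, $V(\Sigma M)=V(M)$,
\[
V(M\oplus M')=V(M)\cup V(M'),\qquad V(M\otimes M')=V(M)\cap V(M'),
\]
and the support of each term of a distinguished triangle lies in the union of the other two supports. Moreover, $V(M)$ is $N$-stable. Indeed, $G_{\0}$ is generated by the elements $\exp y$ with $y\in\g_{\0}$, and the operator $e^y$ on $M$ conjugates $x$ into $\operatorname{Ad}(\exp y)x$.

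\section{Nilpotence Theorems}\label{S:nilpotence}

\subsection{Nilpotence for Exterior Algebras} Fix a basis $x_1,\dots,x_r$ of $\z_{\1}$ and put $\omega=x_1\cdots x_r\in\Lambda$. The next statement could be extracted from the Bernstein--Gelfand--Gelfand correspondence and Thomason's nilpotence theorem \cite{Tho97}. We prove it directly. Geometrically, the proof says that the odd supergroup with Lie superalgebra $\z_{\1}$ acts freely on the locus $v\ne0$ in $U^*$; see \cite{Zub09,Pol21} for the theory of such actions.

\begin{prop}\label{P:exterior}
Let $U$ be a finite-dimensional $\Lambda$-supermodule, and let $v\in U_{\0}$ be killed by $\z_{\1}$. If $v\in xU$ for every nonzero $x\in\z_{\1}$, then $v^{\otimes n}\in\omega\cdot U^{\otimes n}$ for some $n\ge1$.
\end{prop}

\begin{proof}
Let $S=S^\bullet(U_{\0})\otimes\Lambda^\bullet(U_{\1})$ be the free supercommutative algebra on $U$. The elements of $\z_{\1}$ act on it by odd derivations. Let $w_1,\dots,w_s$ be a basis of $U_{\1}$. The ideal $\mathfrak n$ that it generates satisfies $\mathfrak n^{s+1}=0$.

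The $r\times s$ matrix $(x_iw_j)$ has entries in $U_{\0}$, which we view as linear functions on $U_{\0}^*$. Its rows are independent at every $\lambda\in U_{\0}^*$ with $\lambda(v)\ne0$. Indeed, a relation would give $x\ne0$ with $\lambda(xU_{\1})=0$, whereas $v\in xU_{\1}$. By the Nullstellensatz,
\[
v^k=\sum_J c_J\Delta_J\qquad\text{for some }k\ge1\text{ and }c_J\in S^\bullet(U_{\0}),
\]
where $\Delta_J$ is the $r\times r$ minor with columns $J=\{j_1<\dots<j_r\}$.

Expand $\omega\cdot(c_Jw_{j_1}\cdots w_{j_r})$ by the Leibniz rule. A term lies in $\mathfrak n$ unless each of the $r$ odd factors is hit by one of the $r$ derivations. The remaining terms add up to $\pm c_J\Delta_J$. So there is $a\in S$, of the same parity as $r$, with $v^k-\omega a\in\mathfrak n$. Therefore
\[
(v^k-\omega a)^{s+1}=0.
\]
Both $v^k$ and $\omega a$ are even and killed by $\z_{\1}$, and multiplication by any such element preserves $\omega S$. Expanding the power gives $v^n\in\omega S$ for $n=k(s+1)$. Take the component of degree $n$ and apply the symmetrization map to $U^{\otimes n}$. This map is $\Lambda$-linear and sends $v^n$ to $v^{\otimes n}$.
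\end{proof}

\subsection{Nilpotence via Splitting Subalgebras} We now pass from $\Lambda$ to $\g$.

\begin{theorem}\label{T:nilpotence}
Let $f:\C\to L$ be a morphism in $\F$ with $\DS_x(f)=0$ for every nonzero $x\in\z_{\1}$. Then $f^{\otimes n}=0$ in $\bK$ for some $n\ge1$.
\end{theorem}

\begin{proof}
Put $v=f(1)$ and $U=L^{\z_{\0}}$. By hypothesis $v\in xL$ for all $x\ne0$, and $U$ is a $\z$-summand of $L$ containing $v$, so $v\in xU$. Proposition~\ref{P:exterior} gives $v^{\otimes n}=\omega u$ with $u\in U^{\otimes n}$ homogeneous. As a $\z$-homomorphism, $f^{\otimes n}$ is therefore the composite
\[
\C\longrightarrow\Lambda\longrightarrow L^{\otimes n},\qquad 1\mapsto\omega,\quad b\mapsto bu,
\]
where the parity of $\Lambda$ is shifted if $r$ is odd.

Let $\iota:\C\to I$ be an embedding into an injective object of $\F$. As $\Lambda$ is self-injective, the map $\C\to\Lambda$ extends to $I^{\z_{\0}}$, and hence to a $\z$-homomorphism on $I$. By Lemma~\ref{L:transfer}, $f^{\otimes n}$ factors through $I$ in $\F$.
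\end{proof}

\subsection{Supports and Tensor Ideals} The following consequence is obtained as in \cite{Hop87,Nee92,Tho97}.

\begin{cor}\label{C:ideals}
If $M,M'\in\F$ and $V(M)\subseteq V(M')$, then $M\in\langle M'\rangle$.
\end{cor}

\begin{proof}
Let $\gamma:\C\to M\otimes M^*$ be the coevaluation, and form a distinguished triangle
\[
(M')^*\otimes M'\xrightarrow{\ \mathrm{ev}\ }\C\xrightarrow{\ \xi\ }Q\longrightarrow.
\]
If $\DS_x(M')\ne0$, then $\DS_x(\mathrm{ev})$ is surjective, so $\DS_x(\xi)=0$. Otherwise $\DS_x(M)=0$ by Proposition~\ref{P:rank}, so $\DS_x(\gamma)=0$. Theorem~\ref{T:nilpotence} now gives $(\xi\otimes\gamma)^{\otimes n}=0$ in $\bK$.

In the Verdier quotient $\bK/\langle M'\rangle$, the morphism $\xi$ is invertible, so $\gamma^{\otimes n}=0$ there. But $\gamma\otimes1_M$ is a split monomorphism by duality, and hence so is $\gamma^{\otimes n}\otimes1_M$. Thus $M$ is zero in the quotient.
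\end{proof}

\section{The Homological Spectrum}\label{S:homspec}

In this section $\bK$ is any essentially small rigid TTC.

\subsection{Homological Primes} We recall the formalism of \cite[Sections 2 and 3]{Bal20a} and \cite{BKS19}. The Freyd envelope $\bA=\operatorname{mod}\text{-}\bK$ is an abelian category with a right exact symmetric tensor product. The Yoneda embedding $M\mapsto\hat M$ is homological and monoidal, and each $\hat M$ is flat. Every object of $\bA$ is a quotient of some $\hat M$ and a subobject of some $\hat M'$.

A \emph{homological prime} is a maximal proper Serre tensor ideal $\bB$ of $\bA$, and $\Spch(\bK)$ is the set of these. The quotient $\bA/\bB$ inherits the tensor product. The induced functor $h_{\bB}:\bK\to\bA/\bB$ is homological and monoidal, and its values are flat. The comparison map is
\[
\phi(\bB)=\{M\in\bK:h_{\bB}(M)=0\}\in\Spc(\bK).
\]
It is always surjective \cite[Corollary 3.9]{Bal20a}.

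\subsection{Separating Homological Primes} The next lemma is a variant of arguments in \cite{BKS19} and \cite[Appendix A]{Bal20b}.

\begin{lemma}\label{L:separate}
Let $\bB\ne\bB'$ be homological primes. After possibly exchanging them, there is a morphism $f:\unit\to M$ such that $h_{\bB}(f)$ is a monomorphism and $h_{\bB'}(f)=0$.
\end{lemma}

\begin{proof}
The objects having a finite filtration with each factor in $\bB$ or $\bB'$ form a Serre subcategory. It is stable under the exact functors $\hat M\otimes-$ and under quotients, so it is a tensor ideal. By maximality it contains $\hat\unit$. Let $J$ be the first term of such a filtration of $\hat\unit$ that does not lie in $\bB\cap\bB'$. Then $J$ lies in exactly one of the two, say $J\in\bB$ and $J\notin\bB'$.

Embedding $\hat\unit/J$ in a representable object gives $f_0:\unit\to M_0$ with $\ker\hat f_0=J$. So $h_{\bB}(f_0)$ is a monomorphism, and by flatness so are its tensor powers.

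Consider the objects $A\in\bA$ such that $1_A\otimes\hat f_0^{\otimes n}$ vanishes in $\bA/\bB'$ for some $n$. They form a Serre tensor ideal: closure under subobjects follows from flatness, and for an extension the two exponents add. This ideal contains $\bB'$. It also contains $J$, since $1_J\otimes\hat f_0$ followed by the monomorphism $J\otimes\hat M_0\to\hat M_0$ is $\hat f_0|_J=0$. By maximality it contains $\hat\unit$. Hence $f=f_0^{\otimes n}$ works for some $n$.
\end{proof}

\subsection{Schur-finite Categories} Suppose that $\bK$ is linear over a field $k$ of characteristic zero, with bilinear tensor product. The symmetric group $\fS_n$ acts on $M^{\otimes n}$.

\begin{defn}
An object $M$ is \emph{Schur-finite} if $k\fS_n\to\End(M^{\otimes n})$ fails to be injective for some $n$.
\end{defn}

For categories with a symmetric monoidal stable $\infty$-categorical enhancement, the following theorem is due to Hyslop \cite{Hys26}. The two inequalities in our proof are simple instances of the behaviour of Schur functors on extensions, studied in \cite{Del02,Maz04} and also used in \cite{Hys26}.

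\begin{theorem}\label{T:schur}
If every object of $\bK$ is Schur-finite, then $\phi:\Spch(\bK)\to\Spc(\bK)$ is bijective.
\end{theorem}

\begin{proof}
Let $d_{\bB}(M)$ be the least $n\ge0$ such that a nonzero element of $k\fS_n$ acts as zero on $h_{\bB}(M)^{\otimes n}$. It is finite by hypothesis, and positive because $h_{\bB}(\unit)\ne0$.

\emph{The function $d_{\bB}$ depends only on $\phi(\bB)$.} The algebra $k\fS_n$ is semisimple, so the annihilator of $h_{\bB}(M)^{\otimes n}$ is generated by the idempotents it contains. An idempotent $e$ acts as zero if and only if $1-e$ acts invertibly. This happens if and only if the cone of $1-e:M^{\otimes n}\to M^{\otimes n}$ lies in $\phi(\bB)$.

Now suppose that $\bB\ne\bB'$ and $\phi(\bB)=\phi(\bB')$. Write $d=d_{\bB}=d_{\bB'}$. Take $f$ as in Lemma~\ref{L:separate}, and form a distinguished triangle
\[
\unit\xrightarrow{\ f\ }M\xrightarrow{\ q\ }Q\longrightarrow\Sigma\unit.
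\]

\emph{The prime $\bB'$ gives $d(M)\le d(Q)$.} Since $h_{\bB'}(f)=0$, the morphism $h_{\bB'}(q)$ is a monomorphism. By flatness, its $n$th tensor power is an $\fS_n$-equivariant monomorphism for every $n$. The inequality follows.

\emph{The prime $\bB$ gives $d(Q)<d(M)$.} Let $n=d(M)$, and let $a=\sum a_\sigma\sigma$ be a nonzero element of $k\fS_n$ that kills $h_{\bB}(M)^{\otimes n}$. After multiplying by a permutation, we may assume that the identity has a nonzero coefficient. Then $b=\sum_{\sigma(n)=n}a_\sigma\sigma$ is a nonzero element of $k\fS_{n-1}$. We have an equality of morphisms $M^{\otimes(n-1)}\to Q^{\otimes(n-1)}\otimes M$:
\begin{equation}\label{E:identity}
(q^{\otimes(n-1)}\otimes1_M)\circ a\circ(1\otimes f)=(1\otimes f)\circ b\circ q^{\otimes(n-1)}.
\end{equation}
Indeed, a permutation that does not fix $n$ moves $f$ into one of the first $n-1$ positions, and so contributes zero because $qf=0$. The other permutations commute with $1\otimes f$ and with $q^{\otimes(n-1)}$.

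Apply $h_{\bB}$ to \eqref{E:identity}. The left side becomes zero. By flatness, $h_{\bB}(1\otimes f)$ and $h_{\bB}(\Sigma f)$ are monomorphisms. The latter fact makes $h_{\bB}(q)$ an epimorphism, and so $h_{\bB}(q)^{\otimes(n-1)}$ is one too. Cancelling on both sides of $b$, we find that $b$ kills $h_{\bB}(Q)^{\otimes(n-1)}$. Thus $d(Q)\le n-1$.

The two inequalities contradict each other, so $\phi$ is injective.
\end{proof}

\section{Identifying the Spectra}\label{S:main}

\subsection{} We return to $\bK=\stab(\F_{(\g,\g_{\0})})$. Let $X=N\text{-}\Proj(S^\bullet(\z_{\1}^*))$ be the space of homogeneous $N$-prime ideals. By \cite[Section 2.3]{BKN4}, $X$ is noetherian, and each irreducible closed subset of $X$ has a unique generic point. Also, taking preimages under the canonical surjection $\Proj R\to X$ identifies the closed subsets of $X$ with the $N$-stable closed subsets of $\Proj R$. In this way we regard $V$ as a support datum with values in the closed subsets of $X$. A subset of $X$ is \emph{specialization closed} if it is a union of closed subsets.

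\subsection{} We can now prove \cite[Theorem 7.2.1]{HN24}.

\begin{theorem}\label{T:main}
Let $\g$ be a classical Lie superalgebra with a splitting subalgebra $\z$, and let $N=N_{G_{\0}}(\z_{\1})$. Suppose that
\begin{itemize}
\item[(i)] $\z_{\0}$ is a torus and $[\z_{\0},\z_{\1}]=0$;
\item[(ii)] every $N$-stable closed subvariety of $\Proj(S^\bullet(\z_{\1}^*))$ equals $V_{(\z,\z_{\0})}(M)$ for some $M\in\F_{(\g,\g_{\0})}$.
\end{itemize}
Then the following hold for $\bK=\stab(\F_{(\g,\g_{\0})})$ and $X=N\text{-}\Proj(S^\bullet(\z_{\1}^*))$.
\begin{itemize}
\item[(a)] The assignments
\[
\bI\mapsto V(\bI)=\bigcup_{M\in\bI}V(M),\qquad Y\mapsto\bI_Y=\{M:V(M)\subseteq Y\}
\]
are inverse bijections between the thick tensor ideals of $\bK$ and the specialization closed subsets of $X$.
\item[(b)] The map $\eta:X\to\Spc(\bK)$ given by $\eta(p)=\{M:p\notin V(M)\}$ is a homeomorphism.
\item[(c)] The comparison map $\phi:\Spch(\bK)\to\Spc(\bK)$ is bijective.
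\end{itemize}
Part (c) holds for every classical Lie superalgebra $\g$, with no hypothesis on subalgebras.
\end{theorem}

\begin{proof}
(a) Since $V$ is a support datum, $\bI_Y$ is a thick tensor ideal, and $V(\bI_Y)=Y$ by (ii). Clearly $\bI\subseteq\bI_{V(\bI)}$. Suppose that $V(M)\subseteq V(\bI)$. Each of the finitely many irreducible components of $V(M)$ has its generic point in $V(M_i)$ for some $M_i\in\bI$. Then $V(M)\subseteq V(\bigoplus M_i)$, so $M\in\bI$ by Corollary~\ref{C:ideals}.

(b) Each $\eta(p)$ is prime by the tensor product property. By (ii), the sets $V(M)$ are all the closed subsets of $X$, so $\eta$ is injective.

Given a prime $\bP$, choose $M\notin\bP$ with $V(M)$ minimal. If $M'\notin\bP$, then $M\otimes M'\notin\bP$, so $V(M)\subseteq V(M')$ by minimality. The converse holds by Corollary~\ref{C:ideals}. Thus
\[
\bP=\{M':V(M)\not\subseteq V(M')\}.
\]
As $\bP$ contains $0$ and is closed under direct sums, (ii) shows that $V(M)$ is nonempty and irreducible. Its generic point $p$ satisfies $\eta(p)=\bP$, so $\eta$ is surjective.

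Finally, the sets $\supp(M)=\{\bP:M\notin\bP\}$ form a basis of closed sets in $\Spc(\bK)$, and $\eta^{-1}(\supp M)=V(M)$. So $\eta$ is continuous and closed.

(c) For $M\in\F_{(\g,\g_{\0})}$ and large $n$, we have $n!>(\dim M)^{2n}$. Hence $\C\fS_n$ cannot act faithfully on $M^{\otimes n}$, and Theorem~\ref{T:schur} applies.
\end{proof}

\section{Applications}\label{S:applications}

\subsection{} For $\g=\mathfrak{gl}(m|n)$, the detecting subalgebra $\mathfrak f\cong\mathfrak{sl}(1|1)^{\min(m,n)}$ satisfies (i), and it is splitting by \cite[Theorem 1.1]{SS22}. Condition (ii) is the realization theorem of \cite[Section 7]{BKN4}. Theorem~\ref{T:main} therefore recovers both spectra in this case.

Checking (ii) in a given example is a separate problem, to which we add nothing; see \cite[Section 8]{HN24} for $\mathfrak{sl}(m|n)$. Part (c) does not depend on it. In particular, as also follows from \cite{Hys26}, the Nerves of Steel property holds for all $\mathfrak{sl}(m|n)$ and for $\mathfrak{psl}(n|n)$, a case left open in \cite{HN24}.

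\end{document}
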